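\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Rhat}{\widehat{\mathcal R}}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Ihat}{\widehat{\mathcal I}}
\newcommand{\Bcal}{\mathcal B}

\title[Compression of iterated-sumset spectra]{Compression of iterated-sumset spectra: The optimal diameter law and the restricted spectrum}
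\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B13; Secondary 11B75, 11P70, 05B10}
\keywords{iterated sumsets, restricted sumsets, sumset sizes, $B_h$-sets, compression, moment curves}

\begin{document}

\begin{abstract}
Let $\Rcal(h,k)$ be the set of sizes of $h$-fold sumsets of $k$-element sets of integers, and let $N(h,k)$ be the least number of consecutive integers within which all these sizes are realized. For fixed $h\geq3$ it was known that $k^h\ll_h N(h,k)\ll_h k^{10h^3}$. We prove that
\[
 N(h,k)=\Theta_h(k^h).
\]
More precisely, each $n\in\Rcal(h,k)$ is realized by a set of diameter at most $Cn/h$, where $C$ depends only on $\min\{h,k\}$. No set of diameter below $(n-1)/h$ can realize it.

The same construction determines the restricted spectrum. For fixed $h$ and large $k$, the number of sums of $h$ distinct elements of a $k$-set takes every value from $h(k-h)+1$ to $\binom kh$, again at diameter of optimal order. In $\Z^d$, the smallest cube realizing either spectrum has side $\Theta_{h,d}(k^{\max\{1,h/d\}})$.

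The main tool is the curve $(y,y^2,\ldots,y^{h-1},y^{h+1})$ over a finite field. Its $h$-fold sums collide only above one hyperplane, which lets us prescribe the exact number of collisions in a set as dense, up to a constant, as an optimal $B_h$-set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a finite subset of an abelian group and let $h\geq2$. We write $hA$ for the set of sums of $h$ elements of $A$, with repetition allowed, and $h^\wedge A$ for the set of sums of $h$ distinct elements. The symbol $[a,b]$ denotes an interval of integers. Nathanson \cite{NatVI} asked for the two spectra
\[
 \Rcal(h,k)=\{|hA|:A\subset\Z,\ |A|=k\},\qquad
 \Rhat(h,k)=\{|h^\wedge A|:A\subset\Z,\ |A|=k\}.
\]
As in \cite{Shin}, a member of a spectrum is a \emph{label}, and a $k$-set realizing it is a \emph{witness}. Put
\[
 \Delta_{h,k}=\bigcup_{j=0}^{\min\{h,k\}-3}\bigl(h(k-1)+1+jh+[1,h-2-j]\bigr)
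\]
and
\[
 \Ical(h,k)=\Bigl[h(k-1)+1,\tbinom{h+k-1}{h}\Bigr]\setminus\Delta_{h,k},\qquad
 \Ihat(h,k)=\Bigl[h(k-h)+1,\tbinom kh\Bigr].
\]
The classical bounds \cite[Chapter~1]{NatBook} and Rajagopal's exclusion of $\Delta_{h,k}$ \cite[Theorem~1.3]{Raj} give
\begin{equation}\label{eq:necessary}
 \Rcal(h,k)\subseteq\Ical(h,k),\qquad \Rhat(h,k)\subseteq\Ihat(h,k)\qquad(k\geq h).
\end{equation}
Rajagopal also proved that the first inclusion is an equality when $k$ is large in terms of $h$ \cite[Theorem~1.4]{Raj}.

This paper concerns the amount of room that the witnesses need \cite[Problem~3]{NatComp}; see also \cite{NatDEI}.

\begin{question}[Nathanson]\label{q:nathanson}
What is the least integer $N=N(h,k)$ such that every label in $\Rcal(h,k)$ has a witness in $[0,N-1]$?
\end{question}

For fixed $k$, Shin \cite{Shin} proved that $N(h,k)=\Theta_k(h^{k-2})$. For fixed $h$, counting sums gives $N(h,k)\gg_hk^h$, while the first upper bounds were exponential in $k$ \cite{NatComp}. Gowers and Rajagopal \cite{GR} reported constructions, found by ChatGPT~5.5~Pro, which give $N(2,k)\ll k^2$ and $N(h,k)\leq k^{10h^3}$ for large $k$; see also \cite[Remark~1.8]{Raj}. This left the exponent undetermined for every $h\geq3$.

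\subsection*{The optimal diameter law}

For $n\in\Rcal(h,k)$, let $\nu_{h,k}(n)$ be the least diameter $\max A-\min A$ of a witness. A set of diameter $L$ has at most $hL+1$ sums. Our first theorem says that this is the only obstruction, for each individual label, whenever one of the two parameters is bounded.

\begin{theorem}[Optimal diameter law]\label{thm:law}
There is a function $C$ on the positive integers such that, for all $h,k\geq2$ and all $n\in\Rcal(h,k)$,
\begin{equation}\label{eq:law}
 \frac{n-1}{h}\leq\nu_{h,k}(n)\leq C(\min\{h,k\})\,\frac nh .
\end{equation}
In particular, for every fixed $h\geq2$,
\[
 \boxed{\,N(h,k)=\Theta_h(k^h).\,}
\]
\end{theorem}

The witnesses of the largest label are the $B_h$-sets, and Bose and Chowla \cite{BC} constructed these with diameter $O_h(k^h)$. By Theorem~\ref{thm:law}, the entire spectrum costs only a constant factor more than this one label.

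The restricted spectrum was determined by Nathanson for $h=2$; see \cite{NatVI,NatDEI}. We determine it for every $h$ and all large $k$. In contrast with the ordinary spectrum, it has no gaps.

\begin{theorem}[The restricted spectrum]\label{thm:restricted}
For every $h\geq2$ and all sufficiently large $k$,
\[
 \Rhat(h,k)=\Bigl[h(k-h)+1,\tbinom kh\Bigr].
\]
Every $n$ in this interval has a witness of diameter $O_h(n)$.
\end{theorem}

\subsection*{The master theorem}

We treat the two spectra together. A \emph{selection} from a finite set $A$ is an $h$-element multiset in $A$ in the \emph{ordinary case}, and an $h$-element subset of $A$ in the \emph{restricted case}. Let $S(A)$ be the set of sums of selections, so that $S(A)$ is $hA$ or $h^\wedge A$. Let $U_k$ be the number of selections from a $k$-set. The \emph{defect} of $A$ is
\[
 \delta(A)=U_{|A|}-|S(A)|.
\]
An integer is \emph{admissible} if it lies in $\Ical(h,k)$ in the ordinary case, or in $\Ihat(h,k)$ in the restricted case. Statements in this notation are asserted in each case separately.

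\begin{theorem}[Box realization master theorem]\label{thm:master}
Fix $h\geq2$ and $d\geq1$. There are $C_0,k_0\geq1$ with the following property. Let $k\geq k_0$, let $n$ be admissible, and let $X_1,\ldots,X_d$ be positive integers with
\[
 X_1\geq C_0k,\qquad X_1X_2\cdots X_d\geq C_0n .
\]
Then the box $\prod_{i=1}^d[0,X_i-1]$ contains a $k$-set $A$ with $|S(A)|=n$.
\end{theorem}

Up to the constant, the volume condition is necessary for every label, and one long side is necessary for the smallest label. Corollary~\ref{cor:lattice} deduces the optimal side of a cube in $\Z^d$ that realizes the whole spectrum. This gives the order of magnitude, for fixed $h$, in Nathanson's lattice compression problem \cite{NatLat}.

\subsection*{The construction}

The main difficulty is at the top of the spectrum. One relation $a+b=a'+b'$ already removes $\gg_hk^{h-2}$ sums, so smaller defects must come from longer relations. These have to be planted, in exactly the right number, in a set of size $\gg_hN^{1/h}$ in $[0,N]$. If they are placed in coordinates of their own, the diameter grows by an unbounded factor. The next theorem avoids this loss.

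\begin{theorem}[Prescribed defects at optimal density]\label{thm:defect}
Fix $h\geq2$ and $d\geq1$. There are $0<c_1\leq1$ and $C_1,m_1\geq1$ with the following property. Let $m\geq m_1$, $D\geq0$ and $Q_1,\ldots,Q_d\geq1$ be integers with
\[
 D\leq c_1m^{h-1},\qquad Q_1Q_2\cdots Q_d\geq C_1m^h.
\]
Then $\prod_{i=1}^d[0,Q_i-1]$ contains disjoint $m$-sets $Z$ and $Z'$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta(Z)=D$;
\item if two different $h$-multisets in $Z\cup Z'$ have the same sum, then both lie in $Z$.
\end{enumerate}
\end{theorem}

The moment curve $(y,y^2,\ldots,y^h)$ is a $B_h$-set in $\F_p^h$. We replace its last exponent by $h+1$. The ambient group is unchanged, but collisions now occur, and they occur only between multisets whose parameters add up to zero. One linear equation is easy to control. We choose intervals of parameters so that its solutions are confined to boundedly many zones that do not interact. Each zone but the last reduces the defect still to be produced from $D$ to $O(D^{1-1/h})$. In the last zone, cosets of the $h$th roots of unity produce the remainder exactly.

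To reach the other labels, we replace some points of $Z'$ by unions of at most two intervals in a new direction. Varying these blocks brings the number of sums within $c_1m^{h-1}$ of the target, and Theorem~\ref{thm:defect} removes the excess. Labels of size $O(k)$ are constructed directly.

\subsection*{Relation to prior work}

The upper bounds of Nathanson \cite{NatComp} and Shin \cite{Shin} compress the whole addition table of a given set. Zhang \cite{ZhangModels} sharpened the bound for order-preserving models to $1+h+\cdots+h^{k-2}$, and determined $N(h,4)$ exactly \cite{ZhangFour}. Table compression cannot be polynomial in $k$, as the set $\{0,1,h,\ldots,h^{k-2}\}$ shows. For fixed $h$, therefore, the witnesses have to be chosen with care. For fixed $k$, the upper bound in \eqref{eq:law} is a short deduction from Shin's filtered compression theorem. The fixed-$h$ half is the main contribution here.

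The plan of combining coarse and fine adjustments by a discrete intermediate value argument is due to Rajagopal \cite{Raj}. His fine adjustments use geometric progressions. The construction in \cite{GR} replaces these by pieces of polynomial diameter. Our ordinary witnesses in Section~\ref{sec:linear} are Rajagopal's, and the restricted ones are adapted from them. We use only the exclusion of $\Delta_{h,k}$ as a black box, so Theorem~\ref{thm:master} also gives a new proof of his description of $\Rcal(h,k)$.

Obtaining unique sums from algebraic curves goes back to Erd\H{o}s and Tur\'an \cite{ET} and to Bose and Chowla \cite{BC}. The use of Newton's identities for this purpose is standard, as is the Cayley construction of Section~\ref{sec:cayley}. To our knowledge, the new ingredient is the exact control of the collisions on a curve with one omitted moment.

\subsection*{Organization}

Part~\ref{part:defect} proves Theorem~\ref{thm:defect}. Part~\ref{part:spectrum} builds the coarse approximations and treats the small labels. Part~\ref{part:synthesis} proves Theorems~\ref{thm:master}, \ref{thm:law} and~\ref{thm:restricted}, and then gives two consequences and two questions. In Parts~\ref{part:defect} and~\ref{part:spectrum}, the integers $h\geq2$ and $d\geq1$ are fixed, and implied constants may depend on them.

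\part{Prescribed collisions at optimal density}\label{part:defect}

If $f$ takes values in an abelian group and $P$ is a multiset, we write $f(P)=\sum_{y\in P}f(y)$. The image of a set $T$ is written $f[T]$.

\section{The curve with an omitted moment}\label{sec:curve}

\subsection{The collision hyperplane}

For a prime $p>h+1$, define
\[
 \gamma:\F_p\longrightarrow\F_p^h,\qquad \gamma(y)=(y,y^2,\ldots,y^{h-1},y^{h+1}).
\]

\begin{lemma}[Collision hyperplane]\label{lem:newton}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P\neq P'$ are $h$-multisets in $\F_p$ with $\gamma(P)=\gamma(P')$, then both have sum zero.
\item As $P$ ranges over the $h$-multisets with sum zero, $\gamma(P)$ takes at most $p^{h-2}$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_j$ and $\pi_j$ be the elementary symmetric functions and the power sums of $P$. By Newton's identities, each of the lists $\pi_1,\ldots,\pi_{h-1}$ and $\sigma_1,\ldots,\sigma_{h-1}$ is a polynomial function of the other. The same identities give
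\[
 \pi_h=(-1)^{h-1}h\sigma_h+\cdots,\qquad
 \pi_{h+1}=\sigma_1\pi_h+(-1)^{h-1}\sigma_h\pi_1+\cdots,
\]
where the omitted terms are polynomials in $\sigma_1,\ldots,\sigma_{h-1}$. Hence, for a fixed polynomial $R$,
\[
 \pi_{h+1}=(-1)^{h-1}(h+1)\sigma_1\sigma_h+R(\sigma_1,\ldots,\sigma_{h-1}).
\]
If $\sigma_1\neq0$, then $\gamma(P)$ determines $\sigma_1,\ldots,\sigma_h$, and so determines $P$. If $\sigma_1=0$, then $\gamma(P)$ is a function of the $h-2$ quantities $\sigma_2,\ldots,\sigma_{h-1}$.
\end{proof}

\subsection{Separated zones}

Fix a positive integer $s=s(h)$ with
\begin{equation}\label{eq:s}
 h(1-1/h)^s\leq\frac1{4h}.
\end{equation}
Let $m$ be large, and put $g=h^2$, $w=hm+1$ and $J(a)=aw+[-m,m]$ for $a\in\Z$. These intervals are pairwise disjoint. Define the \emph{zones}
\[
 W_*=J(1),\qquad W_0=J(0),\qquad W_i=J(g^i)\cup J\bigl(-(h-1)g^i\bigr)\quad(1\leq i\leq s),
\]
and let $W$ be their union. Every element of $W$ has absolute value at most $hg^sw$. By the prime number theorem for arithmetic progressions, there is a prime $p$ with
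\[
 p\equiv1\pmod h,\qquad h^2g^sw<p\leq2h^2g^sw .
\]
Thus $p\asymp m$. Reduction modulo $p$ is injective on $W$, and we also regard $W$ as a subset of $\F_p$.

\begin{lemma}[Zone separation]\label{lem:zones}
An $h$-multiset in $W$ whose sum is zero in $\F_p$ is contained in one of $W_0,W_1,\ldots,W_s$.
\end{lemma}

\begin{proof}
The integer sum has absolute value less than $p$, so it is zero. Suppose that the multiset has $\alpha_*$ elements in $J(1)$, $\alpha_i$ in $J(g^i)$ and $\beta_i$ in $J(-(h-1)g^i)$. Moving each element to the centre of its interval changes the sum by at most $hm<w$ and produces a multiple of $w$. Therefore
\[
 \alpha_*+\sum_{i=1}^s\bigl(\alpha_i-(h-1)\beta_i\bigr)g^i=0 .
\]
Each coefficient has absolute value less than $g$, whereas the first nonzero coefficient would have to be divisible by $g$. So all coefficients vanish. Thus the multiset avoids $W_*$, and for $1\leq i\leq s$ it has $\alpha_i+\beta_i=h\beta_i$ elements in $W_i$. This number is $0$ or $h$. If it is $0$ for every $i$, the multiset lies in $W_0$.
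\end{proof}

\subsection{Lifting to a box}

Put $\tau(y)=i$ for $y\in W_i$, and $\tau(y)=0$ for $y\in W_*$. Let $\bar\gamma_1(y),\ldots,\bar\gamma_h(y)\in[0,p-1]$ represent the coordinates of $\gamma(y)$, and set
\[
 \phi(y)=\sum_{j=1}^h\bar\gamma_j(y)(hp)^{j-1}+\tau(y)(hp)^h\qquad(y\in W).
\]
Then $0\leq\phi(y)<(s+1)(hp)^h\leq C_1m^h$ for a constant $C_1=C_1(h)$. Given positive integers with $Q_1\cdots Q_d\geq C_1m^h$, define $\Gamma(y)=(x_1,\ldots,x_d)$ by the mixed-radix expansion
\[
 \phi(y)=x_1+x_2Q_1+\cdots+x_dQ_1\cdots Q_{d-1},\qquad 0\leq x_j<Q_j .
\]
None of the constants below depends on $Q_1,\ldots,Q_d$.

\begin{lemma}[Properties of the lift]\label{lem:lift}
The map $\Gamma:W\to\Z^d$ is injective and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P\neq P'$ are $h$-multisets in $W$ with $\Gamma(P)=\Gamma(P')$, then $\gamma(P)=\gamma(P')$, and $P$ and $P'$ lie in the same zone $W_i$ for some $0\leq i\leq s$.
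\item As $P$ ranges over the $h$-multisets in a given $W_i$ with a given value of $\gamma(P)$, the vector $\Gamma(P)$ takes at most $h^{h+d}$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\Gamma(y)$ determines $\phi(y)$, and $\phi(y)\equiv y\pmod p$. This proves injectivity.

By linearity, $\Gamma(P)$ determines $\phi(P)$. Since $0\leq\bar\gamma_j(P)<hp$, the integer $\phi(P)$ determines every $\bar\gamma_j(P)$ and also $\tau(P)$. In (i) we therefore have $\gamma(P)=\gamma(P')$ and $\tau(P)=\tau(P')$. By Lemmas~\ref{lem:newton} and~\ref{lem:zones}, $P$ lies in some $W_i$ and $P'$ in some $W_{i'}$. The equality $\tau(P)=\tau(P')$ reads $hi=hi'$.

In (ii), each $\bar\gamma_j(P)\in[0,hp-1]$ is known modulo $p$, and $\tau(P)=hi$. This leaves at most $h^h$ values of $\phi(P)$. The $j$th coordinate of $\Gamma(P)$ lies in $[0,hQ_j-1]$, and is determined modulo $Q_j$ by $\phi(P)$ and the earlier coordinates. This gives a further factor of at most $h^d$.
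\end{proof}

By part (i), defects add over the zones. That is, for any subsets $T_*\subseteq W_*$ and $T_i\subseteq W_i$,
\begin{equation}\label{eq:additive}
 \delta\bigl(\Gamma[T_*\cup T_0\cup\cdots\cup T_s]\bigr)=\sum_{i=0}^s\delta(\Gamma[T_i]).
\end{equation}

\section{Exact defects}\label{sec:exact}

\subsection{Approximation by deletion}

\begin{lemma}[Deletion lemma]\label{lem:deletion}
Let $V$ be a finite subset of an abelian group and let $D\in[0,\delta(V)]$. Then some $T\subseteq V$ satisfies
\[
 0\leq D-\delta(T)\leq2hD^{1-1/h}.
\]
\end{lemma}

\begin{proof}
If $D=0$, take $T=\varnothing$. Otherwise let $T'\subseteq V$ be minimal subject to $\delta(T')\geq D$. Note that $|T'|^h\geq\delta(T')\geq D$.

Partition the selections from $T'$ into classes according to their sums. A class of size $f$ contributes $f-1$ to the defect. Hence at most $2\delta(T')$ selections lie in classes of size at least two. Some $v\in T'$ belongs to at most $2h\delta(T')/|T'|$ of these selections, and deleting $v$ lowers the defect by at most that number. Put $T=T'\setminus\{v\}$. By minimality,
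\[
 D>\delta(T)\geq\delta(T')\max\Bigl\{0,1-\frac{2h}{|T'|}\Bigr\}\geq D-\frac{2hD}{|T'|}\geq D-2hD^{1-1/h}.\qedhere
\]
\end{proof}

\begin{lemma}[Large defects in each zone]\label{lem:reservoir}
There is $0<c_1\leq1$ such that, for all large $m$ and each $1\leq i\leq s$, some $V_i\subseteq W_i$ satisfies
\[
 |V_i|\leq\frac m{2s},\qquad \delta(\Gamma[V_i])\geq c_1m^{h-1}.
\]
\end{lemma}

\begin{proof}
Put $t=\lfloor m/(2sh)\rfloor$ and
\[
 V_i=\bigl(g^iw+[1,t]\bigr)\cup\bigl(-(h-1)g^iw-[1,(h-1)t]\bigr).
\]
This set has $ht$ elements. Any $h-1$ distinct elements of the first interval extend, by one element of the second, to an $h$-set with sum zero. We obtain $\binom t{h-1}$ selections. By Lemmas~\ref{lem:newton}(ii) and~\ref{lem:lift}(ii), their $\Gamma$-sums take at most $h^{h+d}p^{h-2}$ values. Since $t\asymp p\asymp m$,
\[
 \delta(\Gamma[V_i])\geq\binom t{h-1}-h^{h+d}p^{h-2}\gg m^{h-1}.\qedhere
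\]
\end{proof}

\subsection{Small defects from roots of unity}

\begin{lemma}[Exact small defects]\label{lem:orbits}
For all large $m$ and every integer $E$ with $0\leq E\leq(2h)^hm^{1/(4h)}$, some $T_0\subseteq W_0$ satisfies $|T_0|=h(E+1)$ and $\delta(\Gamma[T_0])=E$.
\end{lemma}

\begin{proof}
Let $\zeta\in\F_p^\times$ have order $h$. For $u\neq0$, call $O_u=\{u,u\zeta,\ldots,u\zeta^{h-1}\}$ an \emph{orbit}. None of the exponents in $\gamma$ is divisible by $h$, so $\gamma(O_u)=0$.

We first find many orbits in $W_0$. Split $[0,p-1]$ into $\lceil p/m\rceil=O(1)$ intervals with at most $m$ elements each. To $u\in\F_p$ attach the list of the intervals containing $u,u\zeta,\ldots,u\zeta^{h-1}$. Some list is shared by $\gg m$ elements. Subtracting one of these from the others gives $\gg m$ nonzero elements $u$ with $O_u\subseteq W_0$. By Lemma~\ref{lem:lift}(ii), they include a set $G$ of size $\gg m$ on which $\Gamma(O_u)$ is constant.

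Call a union $T$ of orbits \emph{rigid} if every function $z:T\to\Z$ satisfying
\begin{equation}\label{eq:rigid}
 \sum_{y\in T}|z(y)|\leq2h,\qquad \sum_{y\in T}z(y)y^j=0\ \text{ in }\F_p\quad(1\leq j\leq h-1)
\end{equation}
is constant on each orbit. The empty set is rigid. We claim that if $T$ is rigid and $|T|\leq hE$, then $T\cup O_u$ is rigid for some $u\in G\setminus T$.

Suppose that $u\in G\setminus T$ and that a function $z$ shows $T\cup O_u$ not to be rigid. Put $z_r=z(u\zeta^r)$ and $\chi_j=\sum_{r=0}^{h-1}z_r\zeta^{rj}$. Then
\begin{equation}\label{eq:badu}
 \chi_ju^j=-\sum_{y\in T}z(y)y^j\qquad(1\leq j\leq h-1).
\end{equation}
If $\chi_1,\ldots,\chi_{h-1}$ all vanished, Fourier inversion would make the $z_r$ congruent modulo $p$, and hence equal, because $p>2h$. By \eqref{eq:badu} and the rigidity of $T$, the function $z$ would also be constant on the other orbits. This contradicts its choice. Thus some $\chi_j$ with $1\leq j\leq h-1$ is nonzero, and \eqref{eq:badu} has fewer than $h$ solutions $u$ once the integer vector $(z|_T,z_0,\ldots,z_{h-1})$ is given. This vector has $\ell^1$-norm at most $2h$, so there are at most
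\[
 (2|T|+2h+1)^{2h}=O(m^{1/2})
\]
choices for it. As $|G\setminus T|\gg m$, the claim follows.

Applying the claim $E+1$ times gives a rigid union $T_0\subseteq W_0$ of $E+1$ orbits with a common $\Gamma$-sum. Let $P\neq P'$ be $h$-multisets in $T_0$ with $\Gamma(P)=\Gamma(P')$. By Lemma~\ref{lem:lift}(i), the difference $z$ of their multiplicity functions satisfies \eqref{eq:rigid}. It is positive somewhere, hence on a whole orbit, and so $P$ is that orbit. By symmetry $P'$ is an orbit too. Therefore the $E+1$ orbits form the only class of selections with a repeated sum, and the defect is $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Take $C_1$ from Section~\ref{sec:curve} and $c_1$ from Lemma~\ref{lem:reservoir}. Put $D_0=D$. For $i=1,\ldots,s$ in turn, apply Lemma~\ref{lem:deletion} to $\Gamma[V_i]$ to find $T_i\subseteq V_i$ such that $D_i=D_{i-1}-\delta(\Gamma[T_i])$ satisfies
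\[
 0\leq D_i\leq2hD_{i-1}^{1-1/h}.
\]
The lemma applies because $D_{i-1}\leq D\leq\delta(\Gamma[V_i])$. Since $D_0\leq m^h$, induction gives $D_i\leq(2h)^hm^{h(1-1/h)^i}$. By \eqref{eq:s} and Lemma~\ref{lem:orbits}, some $T_0\subseteq W_0$ of size $O(m^{1/(4h)})$ has $\delta(\Gamma[T_0])=D_s$.

For large $m$ the sets $T_0,\ldots,T_s$ have at most $m$ elements in total. Choose $T_*\subseteq W_*$ to bring the total to exactly $m$. Since $|W_*|=2m+1$, we can also choose an $m$-set $T'\subseteq W_*\setminus T_*$. Put
\[
 Z=\Gamma[T_*\cup T_0\cup\cdots\cup T_s],\qquad Z'=\Gamma[T'].
\]
Then (i) follows from \eqref{eq:additive}, and (ii) from Lemma~\ref{lem:lift}(i).
\end{proof}

\part{From defects to the whole spectrum}\label{part:spectrum}

From now on, $c_1$, $C_1$ and $m_1$ are the constants of Theorem~\ref{thm:defect}.

\section{Cayley systems and coarse approximation}\label{sec:cayley}

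\subsection{Transfer to a box}

\begin{definition}[Cayley system]
A \emph{system} $\Bcal$ consists of an integer $m\geq0$ and finite nonempty sets $B_1,\ldots,B_b\subset\Z$, called \emph{blocks}; we allow $b=0$. With $e_1,\ldots,e_m,f_1,\ldots,f_b$ the standard basis of $\Z^{m+b}$, its \emph{Cayley set} is
\[
 A(\Bcal)=\{(e_i,0):1\leq i\leq m\}\cup\{(f_j,x):1\leq j\leq b,\ x\in B_j\}.
\]
The points $(e_i,0)$ are \emph{free}. The \emph{size} of $\Bcal$ is $k=m+\sum_j|B_j|$, and its \emph{value} is $F(\Bcal)=|S(A(\Bcal))|$.
\end{definition}

The first $m+b$ coordinates of a sum record how often each free point and each block is used. We call this information the \emph{pattern} of the sum, and we call its last coordinate the \emph{height}. Thus $F(\Bcal)$ is the total, over all patterns, of the number of heights that occur.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\Bcal$ have size $k$, with $m\geq m_1$ free points and $b\leq m$ blocks, all contained in $[0,\ell]$. Let $D$ be an integer with $0\leq D\leq c_1m^{h-1}$. If
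\[
 X_1\geq h\ell+1,\qquad X_1\cdots X_d\geq2C_1(h\ell+1)m^h,
\]
then $\prod_i[0,X_i-1]$ contains a $k$-set $A$ with $|S(A)|=F(\Bcal)-D$.
\end{lemma}

\begin{proof}
Put $H=h\ell+1$, $Q_1=\lfloor X_1/H\rfloor\geq X_1/(2H)$, and $Q_i=X_i$ for $i\geq2$. Take $Z$ and $Z'$ from Theorem~\ref{thm:defect}. Consider the linear map to $\Z^d\times\Z$ that sends the $e_i$ to the points of $Z$, sends the $f_j$ to distinct points of $Z'$, and preserves height. It maps $A(\Bcal)$ injectively onto a set $A_1$, and hence maps $S(A(\Bcal))$ onto $S(A_1)$.

Two different sums with the same image have equal heights and different patterns. By Theorem~\ref{thm:defect}(ii), both use only free points. The sums that use only free points have height zero and correspond bijectively to the selections from $Z$. Hence $|S(A_1)|=F(\Bcal)-\delta(Z)=F(\Bcal)-D$.

Finally, the linear map $(x_1,\ldots,x_d,x)\mapsto(Hx_1+x,x_2,\ldots,x_d)$ is injective on $\Z^d\times[0,h\ell]$, which contains $A_1$ and $S(A_1)$. It carries $A_1$ into the required box.
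\end{proof}

\subsection{Three estimates for the value}

\begin{lemma}[Absorbing a free point]\label{lem:absorb}
Let $\Bcal$ have size $k$. Form $\Bcal'$ by deleting a free point and adding one element to an existing or a new block. If $\Bcal'$ has $m'$ free points, then
\[
 |F(\Bcal)-F(\Bcal')|\leq(k-m')k^{h-2}.
\]
\end{lemma}

\begin{proof}
Apart from unused coordinates, both Cayley sets arise by adding one point $v$ to the same $(k-1)$-set, which has $m'$ free points. The number of new sums is at most the number of selections containing $v$. It is at least the number of selections made of one copy of $v$ and $h-1$ of those $m'$ free points, since each of these is determined by its sum. The two bounds are the same for both systems. A selection counted by the first bound but not by the second consists of $v$, one of the $k-m'$ points other than those free points, and $h-2$ further points. So the bounds differ by at most $(k-m')k^{h-2}$.
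\end{proof}

\begin{lemma}[Interval blocks]\label{lem:intervals}
There are polynomials $\Phi_0$ and $\Phi_1$, of total degrees at most $h$ and $h-1$, such that
\[
 F(\Bcal)=\Phi_0(m,b)+(k-m)\Phi_1(m,b)
\]
whenever $b\geq1$ and every block is an interval with at least $h$ elements.
\end{lemma}

\begin{proof}
Put $\epsilon=1$ in the ordinary case and $\epsilon=2$ in the restricted case. If a pattern uses $B_j$ exactly $\alpha_j$ times, then its heights form an interval with
\[
 1+\sum_j\bigl(\alpha_j|B_j|-\alpha_j^\epsilon\bigr)
\]
elements. Since $|B_j|\geq h$, the set of patterns depends only on $m$ and $b$, and it is invariant under permutations of the blocks. Summing over patterns gives the formula, with
\[
 \Phi_0=\sum_{\text{patterns}}\Bigl(1-\sum_j\alpha_j^\epsilon\Bigr),\qquad \Phi_1=\sum_{\text{patterns}}\alpha_1 .
\]
Group the patterns by the number of different free points and different blocks they use. This writes $\Phi_0$ as a fixed linear combination of the products $\binom mi\binom bj$ with $i+j\leq h$. It writes $\Phi_1$ as a fixed linear combination of the products $\binom mi\binom{b-1}j$ with $i+j\leq h-1$.
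\end{proof}

\begin{lemma}[Sliding blocks]\label{lem:slide}
Let $b\leq m$ and $\lambda\geq4$, and let $\lambda_1,\ldots,\lambda_b\in\{\lambda,\lambda+1\}$. Put $a_j=\lfloor\lambda_j/2\rfloor$. For $\mathbf t\in\Z_{\geq0}^b$, let $F(\mathbf t)$ be the value of the system with $m$ free points and blocks
\[
 [0,a_j-1]\cup\bigl(t_j+[a_j,\lambda_j-1]\bigr)\qquad(1\leq j\leq b).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item Increasing one $t_j$ by one changes $F(\mathbf t)$ by at most $h4^hbm^{h-2}$.
\item If $t_j=h\lambda+1$ for all $j$, then
\[
 F(\mathbf t)\geq F(\mathbf 0)+\frac\lambda2\binom b2\binom m{h-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The heights of a given pattern form a union of at most $2^h$ intervals, one for each way of dividing the summands between the left and right halves of the blocks. Increasing $t_j$ translates each interval by at most $h$. So the number of heights changes by at most $h2^h$. It does not change at all unless the pattern uses the $j$th block and has at least two summands from blocks. There are at most $b(m+b)^{h-2}\leq b(2m)^{h-2}$ such patterns.

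(ii) A selection of height $x\in[0,h\lambda]$ at $\mathbf t=\mathbf 0$ now has height $x+r(h\lambda+1)$, where $r$ is the number of its summands in right halves. The new height determines both $x$ and $r$. In particular, no pattern has fewer heights than before.

Consider a pattern made of two different blocks $j,j'$ and $h-2$ different free points. Originally it has $\lambda_j+\lambda_{j'}-1$ heights. Now the cases $r=0$ and $r=2$ together give $\lambda_j+\lambda_{j'}-2$ heights, and the case $r=1$ gives at least $a_j+(\lambda_{j'}-a_{j'})-1\geq\lambda-1$ more. The gain is at least $\lambda-2\geq\lambda/2$.
\end{proof}

\subsection{Approximating a label}

\begin{proposition}[Coarse approximation]\label{prop:coarse}
There is a constant $C_2$ such that the following holds for all large $k$. If $C_2k\leq n\leq U_k$, then there is a system $\Bcal$ of size $k$, with $m\geq m_1$ free points and $b\leq m$ blocks in $[0,\ell]$, such that
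\[
 0\leq F(\Bcal)-n\leq c_1m^{h-1},\qquad \ell\ll\frac km,\qquad km^{h-1}\ll n .
\]
\end{proposition}

\begin{proof}
Put $\theta=c_1/(h4^h)$ and $m^+=\lfloor(1-2h\theta)k\rfloor$. For large $k$ we have $k-m^+\leq3h\theta k$ and $m^+\geq k/2$. Let $m^-\geq\max\{m_1,4/\theta\}$ be an integer constant, to be chosen large.

For $m^-\leq m\leq m^+$, put $b=\lfloor\theta m\rfloor$ and $\lambda=\lfloor(k-m)/b\rfloor$. Since $k-m\geq2h\theta k$,
\begin{equation}\label{eq:lambda}
 \lambda\geq2h,\qquad \frac km\leq\lambda\leq\frac{2k}{\theta m}.
\end{equation}
Let $\Bcal_m$ be a system of size $k$ with $m$ free points and $b$ blocks $[0,\lambda_j-1]$, where $\lambda_j\in\{\lambda,\lambda+1\}$. When $m$ increases by one, $b$ increases by at most one. Lemma~\ref{lem:intervals} therefore gives
\begin{equation}\label{eq:jumps}
 F(\Bcal_m)\ll km^{h-1},\qquad |F(\Bcal_{m+1})-F(\Bcal_m)|\ll km^{h-2}.
\end{equation}
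By \eqref{eq:lambda}, the gain in Lemma~\ref{lem:slide}(ii) for $\Bcal_m$ is $\gg km^{h-1}$. These implied constants do not depend on $m^-$. Fix $m^-$ so large that the gain is at least $F(\Bcal_{m+1})-F(\Bcal_m)$ whenever $m^-\leq m<m^+$. Then use \eqref{eq:jumps} to fix $C_2$ with $F(\Bcal_{m^-})\leq C_2k$.

\emph{Case 1: $n\geq F(\Bcal_{m^+})$.} Start from the system with $k$ free points, whose value is $U_k\geq n$. Pass to $\Bcal_{m^+}$ by absorbing one free point at a time. Every system on this path has $m\geq k/2$ free points and at most $\theta k\leq m$ blocks. By \eqref{eq:lambda}, the blocks lie in $[0,\ell]$ with $\ell\leq4/\theta$. By Lemma~\ref{lem:absorb}, each step changes the value by at most
\[
 3h\theta k^{h-1}\leq c_1(k/2)^{h-1}.
\]
Let $\Bcal$ be the last system on the path whose value is at least $n$. Then $0\leq F(\Bcal)-n\leq c_1m^{h-1}$.

\emph{Case 2: $n<F(\Bcal_{m^+})$.} Since $n\geq F(\Bcal_{m^-})$, there is $m\in[m^-,m^+-1]$ with
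\[
 F(\Bcal_m)\leq n<F(\Bcal_{m+1}).
\]
Slide the blocks of $\Bcal_m$, increasing one $t_j$ by one at each step, until every $t_j$ equals $h\lambda+1$. By the choice of $m^-$, the final value exceeds $n$. By Lemma~\ref{lem:slide}(i), each step changes the value by at most $h4^h\theta m^{h-1}=c_1m^{h-1}$. Let $\Bcal$ be the first system on this path whose value is at least $n$. Again $0\leq F(\Bcal)-n\leq c_1m^{h-1}$, and we may take $\ell=(h+1)\lambda+1\ll k/m$.

In both cases, a selection of distinct points with at most one point from the blocks is determined by its sum. Since $m\geq2h$,
\[
 F(\Bcal)\geq\binom mh+(k-m)\binom m{h-1}\gg km^{h-1}.
\]
As $n\geq F(\Bcal)-m^{h-1}$ and $k$ is large, it follows that $n\gg km^{h-1}$.
\end{proof}

\section{Labels of linear size}\label{sec:linear}

The ordinary case of the next proposition is the construction of \cite[Section~4.2]{Raj}.

\begin{proposition}[Linear range]\label{prop:linear}
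For all large $k$, every admissible $n\leq C_2k$ has a witness in $[0,n]$.
\end{proposition}

\begin{proof}
For $L\geq1$ put $q=\lceil\sqrt L\rceil$ and
\[
 K_L=[0,q]\cup\bigl(q\Z\cap[0,L]\bigr)\cup[L-q,L].
\]
This set has $O(\sqrt L)$ elements, contains $0$ and $L$, and has gaps of length at most $q$. Adding its two end intervals to it shows that $2K_L=[0,2L]$. Adding $\{0,L\}$ repeatedly then gives $hK_L=[0,hL]$.

\emph{The ordinary case.} Write $n=hL-i+2$ with $1\leq i\leq h$. Since $n\geq h(k-1)+1$, either $(L,i)=(k-1,1)$ or $L\geq k$. In the latter case put $j=L-k$, so that
\[
 n=h(k-1)+1+jh+(h+1-i).
\]
If $i\geq j+3$, this number lies in $\Delta_{h,k}$. Hence $i\leq L-k+2$ in both cases, which means that $[i,L]$ has at least $k-1$ elements.

Since $k-1\leq L\ll k$, for large $k$ we can choose a $(k-1)$-set $B\subseteq[i,L]$ containing $i+K_{L-i}$ and $[i,hi]$. Let $A=\{0\}\cup B$. Then $hA$ contains $A$ and also $hB=[hi,hL]$. Every nonzero sum lies in $[i,hL]$. Thus $hA=\{0\}\cup[i,hL]$, which has $n$ elements.

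\emph{The restricted case.} Write $n=h(L-h)+1+j$ with $0\leq j\leq h-1$. Then $k\leq L\ll k$. Put
\[
 B=h+1+K_{L-2h}+[0,h-1]\subseteq[h+1,L].
\]
If $x_1\leq\cdots\leq x_h$ lie in $K_{L-2h}$, then the numbers $x_r+h+r$ are distinct elements of $B$. Hence
\[
 h^\wedge B\supseteq\Bigl[h(h+1)+\tbinom h2,\ hL-\tbinom h2\Bigr].
\]
For large $k$, choose a $k$-set $A\subseteq[0,L]\setminus\{j\}$ containing $B$ and $[0,2h^2]\setminus\{j\}$. Its least restricted sum is $\binom{h+1}2-j$, attained by $[0,h]\setminus\{j\}$. Replacing the element $h$ by each member of $[h,2h^2]$ gives all sums from this one up to
\[
 \tbinom h2+2h^2-j\geq h(h+1)+\tbinom h2 .
\]
No restricted sum exceeds $hL-\binom h2$. Therefore $h^\wedge A=[\binom{h+1}2-j,\,hL-\binom h2]$, which has $n$ elements.

In both cases $A\subseteq[0,L]$, and $L\leq n$ for large $k$.
\end{proof}

\part{Synthesis and consequences}\label{part:synthesis}

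\section{Proofs of the main theorems}\label{sec:main}

\subsection{Fixed order}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
If $n\leq C_2k$, place the witness of Proposition~\ref{prop:linear} on the first axis. It fits in the box provided that $C_0>C_2$.

Otherwise take the system $\Bcal$ of Proposition~\ref{prop:coarse}. It satisfies
\[
 h\ell+1\ll k,\qquad (h\ell+1)m^h\ll km^{h-1}\ll n .
\]
If $C_0$ is large enough, Lemma~\ref{lem:transfer} applies with $D=F(\Bcal)-n$. It gives a $k$-set in the box with exactly $n$ sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}]
One inclusion is \eqref{eq:necessary}. For large $k$, every $n\in\Ihat(h,k)$ is at least $k$. Theorem~\ref{thm:master} with $d=1$ and $X_1=\lceil C_0n\rceil$ gives the other inclusion and the diameter bound.
\end{proof}

\subsection{Fixed cardinality}

We recall some notation from \cite{Shin}. A \emph{relation} of $A=\{a_1<\cdots<a_k\}\subset\Z$ is a vector $z\in\Z^k$ with $\sum z_i=\sum z_ia_i=0$. Put $\rho(z)=\frac12\|z\|_1$. Let $L_j(A)$ be the real span of the relations with $\rho(z)\leq j$, and put $r=\dim L_h(A)\leq k-2$. For $1\leq i\leq r$, let $p_i$ be the least $j$ with $\dim L_j(A)\geq i$. Shin's filtered compression theorem \cite[Theorem~1.5(i)]{Shin} provides a $k$-set $A^*\subset\Z$ with $|hA^*|=|hA|$ and
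\begin{equation}\label{eq:shin}
 \max A^*-\min A^*\leq(k-1-r)\,h^{k-2-r}\,p_1\cdots p_r .
\end{equation}
The next lemma compares the right side with the label.

\begin{lemma}[Sumset size and relation degrees]\label{lem:count}
With this notation,
\[
 |hA|\geq\frac{h^{k-1-r}\,p_1\cdots p_r}{(k-1)!\,(2k)^k}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=L_h(A)\cap\Z^k$, and let $R$ be the number of $z\in\Lambda$ with $\rho(z)\leq h$. The multiplicity vectors of two $h$-multisets with the same sum differ by such a $z$. Hence
\[
 |hA|\geq\frac1R\binom{h+k-1}{k-1}\geq\frac{h^{k-1}}{(k-1)!\,R}.
\]
If $r=0$, then $R=1$ and we are done. Otherwise $p_1,\ldots,p_r\leq h$ are the successive minima of $\Lambda$ for the norm $\rho$. Let $K$ be the unit ball of $\rho$ in $L_h(A)$. The parallelepiped spanned by $r$ independent lattice vectors of norm at most $h$ lies in $rhK$ and contains a fundamental domain of $\Lambda$. The translates of this domain by the $R$ vectors above are disjoint and lie in $(r+1)hK$. Minkowski's second theorem states that $p_1\cdots p_r\operatorname{vol}K\leq2^r\det\Lambda$. Consequently
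\[
 R\leq\frac{((r+1)h)^r\operatorname{vol}K}{\det\Lambda}\leq\frac{(2kh)^r}{p_1\cdots p_r},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The lower bound was noted before the statement. By \eqref{eq:shin} and Lemma~\ref{lem:count},
\[
 \nu_{h,k}(n)\leq C'(k)\,\frac nh,\qquad C'(k)=k!\,(2k)^k .
\]
Now fix $h$. For large $k$, every $n\in\Rcal(h,k)$ is admissible by \eqref{eq:necessary}, and $n\geq k$. Theorem~\ref{thm:master} with $d=1$ gives $\nu_{h,k}(n)\leq C_0n$. Only finitely many pairs $(k,n)$ remain. Hence there is $C''(h)$ such that $\nu_{h,k}(n)\leq C''(h)n/h$ for all $k$ and $n$. The function $C=\max\{C',C''\}$ satisfies \eqref{eq:law}.

Finally, $N(h,k)=1+\max_n\nu_{h,k}(n)$, and the largest label is $\binom{h+k-1}h=\Theta_h(k^h)$.
\end{proof}

\begin{remark}[Scope]
Theorem~\ref{thm:law} gives the order of magnitude in Question~\ref{q:nathanson} when either parameter is fixed. It does not give the exact value, or the order when $h$ and $k$ grow together. For fixed $h$ it compresses labels, and the short witness need not have the addition table of any previously given witness. Theorem~\ref{thm:restricted} requires $k$ to be large in terms of $h$.
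\end{remark}

\section{Consequences and two compression questions}\label{sec:questions}

Let $N_d(h,k)$ be the least $N$ such that every label in $\Rcal(h,k)$ is realized by a $k$-subset of $[0,N-1]^d$. Define $\widehat N_d(h,k)$ in the same way for $\Rhat(h,k)$. Nathanson \cite[Problem~3]{NatLat} asked whether passing to dimension $d$ reduces the necessary side to its $d$th root. Shin \cite[Section~10]{Shin} showed that it does not when $k=4$. For fixed $h$, the reduction holds up to a constant precisely when $d\leq h$.

\begin{corollary}[Optimal lattice compression]\label{cor:lattice}
Fix $h\geq2$ and $d\geq1$. As $k\to\infty$, both $N_d(h,k)$ and $\widehat N_d(h,k)$ are
\[
 \Theta_{h,d}\bigl(k^{\max\{1,h/d\}}\bigr).
\]
\end{corollary}

\begin{proof}
Every label is admissible and at most $k^h$. Theorem~\ref{thm:master} therefore applies to the cube of side $\lceil C_0k^{\max\{1,h/d\}}\rceil$.

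Conversely, suppose that $[0,N-1]^d$ realizes the whole spectrum. The largest label gives $(hN)^d\geq U_k$, so $N\gg k^{h/d}$. For $k\geq h+3$, an integer witness of the smallest label is an arithmetic progression, in both the ordinary and the restricted case \cite[Chapter~1]{NatBook}. The same holds for a witness $A\subset\Z^d$, since some linear map $\Z^d\to\Z$ is injective on $A\cup2A\cup hA$. A progression with $k$ terms forces $N\geq k$.
\end{proof}

The master theorem also shows how quickly the spectrum appears as an interval grows.

\begin{corollary}[The spectrum of an interval]\label{cor:interval}
Fix $h\geq2$. If $k$ and $q/k$ are sufficiently large, then the $k$-subsets of $[1,q]$ realize $\Theta_h(\min\{q,k^h\})$ different values of $|hA|$. The same is true of $|h^\wedge A|$.
\end{corollary}

\begin{proof}
Every value is at most $\min\{hq,k^h\}$. By Theorem~\ref{thm:master}, every admissible $n\leq q/C_0$ occurs. At most $hk+h^2$ integers in $[1,U_k]$ are not admissible, and $U_k\gg_hk^h$.
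\end{proof}

Our constants grow rapidly with $h$, so the following uniform statement does not follow from the proof.

\begin{question}[Uniform compression]
Is there an absolute constant $K$ such that $\nu_{h,k}(n)\leq n^K$ for all $h,k\geq2$ and all $n\in\Rcal(h,k)$?
\end{question}

For $k=4$ and $h\geq11$, the results of Shin \cite{Shin} and Zhang \cite{ZhangFour} show that the largest label is not the one needing the most room. For fixed $h$, Theorem~\ref{thm:law} shows that it is within a constant factor of being so.

\begin{question}[The leading constant]
Fix $h\geq2$. As $k\to\infty$, is $N(h,k)$ asymptotic to the least diameter of a $B_h$-set with $k$ elements? In particular, is $N(2,k)\sim k^2$?
\end{question}

\end{document}
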